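\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wind}{\mathrm{wind}}
\newcommand{\lcan}{\lambda_{\mathrm{can}}}
\renewcommand{\Re}{\mathrm{Re}\,}
\numberwithin{equation}{section}

\begin{document}
\title{On the Weinstein conjecture and the topology of Legendrian open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
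A Legendrian open book forces a contractible periodic Reeb orbit for every supporting contact form if its monodromy, or in high dimensions the twisting of its binding, is homologically non-trivial in a suitable sense. It need not have a boundary, and it may be null-homologous.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

Throughout, $(M,\xi)$ is a closed co-oriented contact manifold of dimension $2n-1\geq3$. A contact form $\lambda$ for $\xi$ determines a Reeb vector field $R_\lambda$ through $\lambda(R_\lambda)=1$ and $d\lambda(R_\lambda,\cdot)=0$. The conjecture of A.~Weinstein \cite{We} predicts:
\begin{center}\bf
Whatever the contact form, its Reeb flow has a periodic orbit.
\end{center}
C.~Viterbo \cite{Vi} verified this for hypersurfaces of contact type in $\R^{2n}$. H.~Hofer \cite{Ho} found contractible orbits on overtwisted three-manifolds by following a Bishop family of holomorphic disks, and C.~Taubes \cite{Ta} proved the conjecture for all three-manifolds. P.~Albers and Hofer \cite{AH} carried the disk argument to manifolds of any dimension which contain a Plastikstufe in the sense of K.~Niederkr\"uger \cite{N1}. These are now known to be exactly the overtwisted ones \cite{BEM,CMP,Hu}.

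The work closest to ours is that of Niederkr\"uger and A.~Rechtman \cite{NR}. They consider an $n$-dimensional submanifold $N$ on which $\xi$ cuts out an open book with Legendrian pages. They find a contractible orbit if $N$ has Legendrian boundary or if $[N]\neq0$ in $H_n(M;\Z/2)$. They also let the pages wrap several times around the binding, provided $N$ is \emph{nucleation free}. This is a condition on $\pi_1(M)$ which rules out disk bubbling, and it holds for instance in connected sums with $\RP^{2n-1}$. Related criteria use a topologically non-trivial belt sphere of a subcritical surgery \cite{GZ,GNW}. Non-exact cobordisms with overtwisted convex end are treated in \cite{SSZ}.

We show that the intrinsic topology of a closed $N$ can force an orbit, no matter how $N$ sits in $M$. One mechanism is the monodromy. The other is the twisting of the binding, and it works in the presence of disk bubbling. We write $\T=\R/2\pi\Z$, $z=re^{i\varphi}\in\C$, and $\lcan=\eta\,dq$ on a cotangent bundle.

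\begin{Def}\label{def}
A compact connected $n$-dimensional submanifold $N\subset M$, possibly with boundary, is a \emph{rational Legendrian open book} if there are a non-empty closed submanifold $B\subset N\setminus\partial N$ of codimension two, a submersion $\theta:N\setminus B\to\T$ and a contact form $\alpha$ for $\xi$ as follows.
\begin{enumerate}
\item On $N^\circ=N\setminus(B\cup\partial N)$ we have $\alpha|_N=f\,d\theta$ with $f>0$.
\item Each component $S$ of $B$ is the quotient of a manifold $\widetilde S$ by a free action of some $\Z_k$, $k\geq1$. A neighborhood of $S$ in $(M,\alpha)$ is identified with a neighborhood of $\widetilde S/\Z_k$ in
\[
\big((\R\times\C\times T^*\widetilde S)/\Z_k,\ dy+r^2d\varphi+\lcan\big),
\]
where the generator fixes $y$ and multiplies $z$ by $e^{2\pi i/k}$. In this model $N=\{y=0,\ \eta=0\}$ and $\theta=k\varphi$.
\item A neighborhood of $\partial N$ in $(M,\alpha)$ is identified with a neighborhood of the zero section in $(\R\times T^*\partial N,\ dy+\lcan)$. In this model $\theta$ is pulled back from $\partial N$ and $N=\{y=0,\ \eta=t\,d\theta,\ t\geq0\}$.
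\end{enumerate}
We call $k$ the \emph{order} of $S$. We write $p$ for the least order and $B_p$ for the union of the components of order $p$.
\end{Def}

If all orders are $1$, these are the Legendrian open books of \cite{NR} and the bordered Legendrian open books of \cite{MNW}; the normal forms are then automatic \cite[Chapter I]{N2}. A Plastikstufe can be deformed into a bordered one \cite[Section 1]{NR}.

We call $N$ \emph{ordinary} if it is closed and all orders are $1$. It then has a compact page $P$ and a monodromy $\psi:P\to P$ which is the identity near $\partial P$. The \emph{variation} of $\psi$ is the map $H_*(P,\partial P)\to H_*(P)$, $[c]\mapsto[\psi_*c-c]$. In (b) and (c) below the coefficients are $\Z/2$, or any commutative ring if $N$ is spin.

\begin{Thm}\label{thm1}
Suppose that $(M,\xi)$ contains a rational Legendrian open book $N$ with one of the following properties.
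\begin{enumerate}
\item[(a)] $p=1$, and $N$ has boundary or a binding component of order greater than $1$.
\item[(b)] $N$ is ordinary, and $\psi$ has non-zero variation, or some path in $P$ with end points on $\partial P$ is not homotopic, with fixed end points, to its image under $\psi$.
\item[(c)] $N$ is ordinary, and some cohomology class of $M$ vanishes on $P$ but not on $N$.
\item[(d)] $p$ is prime, $n\geq2p$, and $N$ is orientable, and spin if $p$ is odd. Moreover $B_p$ is connected, and the classifying map $B_p\to K(\Z_p,1)$ of its $p$-fold cover is non-zero on $H_{n-2}(\,\cdot\,;\Z/p)$.
\end{enumerate}
Then the Reeb flow of each contact form for $\xi$ has a contractible periodic orbit.
\end{Thm}

The theorem of \cite{AH} is contained in (a). The bordered case of (a) with all orders $1$, and the case of (c) in $H^n(M;\Z/2)$, make up \cite[Theorem 1]{NR}. The main new cases are (b) and (d). Both depend only on an arbitrarily small neighborhood of $N$, and (d) does not assume $N$ to be nucleation free.

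Here is an example for (d). Let $p$ be prime and $n$ odd. Let $A\in O(n-1)$ have order $p$ and no non-zero fixed vector. The matrix $e^{2\pi i/p}\oplus A$ acts freely on the standard contact sphere in $\C\times\C^{n-1}$, and we put
\[
L=S^{2n-1}/\Z_p,\qquad N_L=\big(S^{2n-1}\cap(\C\times\R^{n-1})\big)/\Z_p .
\]
For $p=2$ this is $\RP^n\subset\RP^{2n-1}$.

\begin{Cor*}
In each of the following cases every contact form for $\xi$ has a contractible periodic Reeb orbit, and $(M,\xi)$ has no Liouville filling.
\begin{enumerate}
\item $M$ contains a copy of some neighborhood of $N_L\subset L$, with $n>2p$ odd. For example, $M$ contains a neighborhood of $\RP^n\subset\RP^{2n-1}$ with $n\geq5$ odd.
\item $\dim M=5$, and $M$ contains an ordinary Legendrian open book whose monodromy is not isotopic to the identity relative to the boundary.
\end{enumerate}
\end{Cor*}

Case (1) includes many closed tight manifolds, simply connected ones among them; see Section \ref{sec:ex}. Theorem \ref{thm1} is the case $W=[-1,0]\times M$ of part (2) of the next result.

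\begin{Thm}\label{thm2}
Let $(W,d\beta)$ be a compact connected exact symplectic manifold with $\partial W=M\sqcup M'$. Assume that the Liouville vector field points outward along $M$ and that $\beta|_M$ is a contact form for $\xi$. Let $N\subset M$ satisfy one of {\rm(a)--(d)}, where in {\rm(c)} the class is taken in $H^*(W)$. Then:
\begin{enumerate}
\item $M'$ is not empty.
\item If the Liouville vector field points inward along $M'$, then every contact form for $\ker\beta|_{M'}$ has a periodic Reeb orbit which is contractible in $M'$.
\item If $H:W\to[0,1]$ is smooth with $H^{-1}(1)=M$ and $H^{-1}(0)=M'$, then almost every level of $H$ carries a periodic Hamiltonian orbit.
\end{enumerate}
\end{Thm}

\begin{Rmk}
Part (3) needs no contact type condition on the levels, so it adds to \cite{AH} even for a Plastikstufe. It comes from combining our disks with a theorem of J.~Fish and Hofer \cite{FH}, who drew this conclusion for overtwisted boundaries when $\dim W=4$. That $\RP^{2n-1}$ itself has no Liouville filling for $n\geq3$ is due to Z.~Zhou \cite{Zh}, who also treats many other quotients of spheres. For odd $n$ it was also proved by P.~Ghiggini and Niederkr\"uger \cite{GN}. The corollary shows that for odd $n\geq5$ the obstruction is carried by the germ along $\RP^n$.
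\end{Rmk}

\section{Background}

This section adapts constructions from \cite{N1,NR,MNW}. We give proofs because we allow the orders to vary. Let $(X,d\beta)$ be an exact symplectic manifold, not necessarily compact, with boundary $M$. We assume it has a collar $[-1,0]\times M$ on which $\beta=e^s\alpha$.

\subsection{Local normal form}

Choose a $\Z_k$-invariant metric on $\widetilde S$. It determines a $d\lcan$-compatible almost complex structure $j$ on $T^*\widetilde S$ with $-d(\frac12|\eta|^2)\circ j=\lcan$; see \cite[Appendix B]{N1}. Near $S$ define a coordinate $w=x+iy$ on the collar by
\[
s=x+\tfrac12|z|^2+\tfrac12|\eta|^2 .
\]
This identifies a neighborhood of $S$ in $X$ with a subset of $(\C\times\C\times T^*\widetilde S)/\Z_k$. The structure $J_0=i\oplus i\oplus j$ satisfies $-ds\circ J_0=\alpha$. It is \emph{cylindrical}: it is invariant under translation in $s$, sends $\partial_s$ to $R_\alpha=\partial_y$, and restricts to a $d\alpha$-compatible structure on $\xi$. Near $\partial N$ we do the same in $\C\times T^*\partial N$, omitting $z$. We extend $J_0$ to a cylindrical structure on the collar. Then $e^s$ is strictly plurisubharmonic.

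In each of these charts $x\leq0$, and we may assume $x>-\frac12$. The function $F=w+w^2$ is holomorphic, determines $w$, and is real on $N$. It satisfies $\Re F\leq\frac12x-y^2$. Hence for small $\delta>0$ the sets
\[
U=\{\Re F>-2\delta\},\qquad U'=\{\Re F>-\delta\}
\]
are open neighborhoods of $B\cup\partial N$ in $X$ whose closures are compact subsets of the charts and of $(-1,0]\times M$. The manifold $N_0=N\setminus U'$ is compact and connected, and $\theta:N_0\to\T$ is a fiber bundle.

We call an almost complex structure $J$ on $X$ \emph{admissible} if it is tamed by $d\beta$, agrees with $J_0$ at all points of $\overline U\cup M$, and makes $e^s$ strictly plurisubharmonic on the collar. Then $N^\circ$ is totally real, because $TM\cap JTM=\xi$ and $TN^\circ\cap\xi$ is Lagrangian in $\xi$. The Maslov index $\mu:H_2(X,N^\circ;\Z)\to\Z$ is even if $N$ is orientable.

By a \emph{disk} we mean a non-constant $J$-holomorphic map $u:(\D,\partial\D)\to(X,N^\circ)$ of the closed unit disk. We write $\wind(u)$ for the degree of $\theta\circ u|_{\partial\D}$.

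\subsection{Bishop family}

Near $B_p$ we have the disks
\begin{equation}\label{bishop}
u_{R,q}(\zeta)=\big(-\tfrac12R^2,\ R\zeta,\ (q,0)\big),\qquad 0<R\leq R_0,
\end{equation}
with winding number $p$. Here $R_1<R_0$ are the radii for which $F=-\delta$ and $F=-2\delta$. Up to reparametrization, $u_{R,q}$ depends only on $R$ and the image of $q$ in $B_p$.

The linearized operator at $u_{R,q}$ is the standard $\bar\partial$. Its bundle pair has the subpair $(\C,i\zeta\R)$ in the $z$-direction, with Maslov index $2$. The quotient is the constant pair $(\C^{n-1},\R^{n-1})$. Since $\bar\partial$ is onto for both, $u_{R,q}$ is regular and $\mu(u_{R,q})=2$.

\subsection{Uniqueness results for holomorphic disks}

\begin{Prop}\label{prop:disks}
Let $J$ be admissible and let $u$ be a disk.
\begin{enumerate}
\item $u^{-1}(M)=\partial\D$, and $\theta\circ u$ has positive derivative along $\partial\D$. Moreover $\int u^*d\beta\leq2\pi\,\wind(u)\sup f<\infty$.
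\item If $\wind(u)\leq p$, and $u$ meets $U$ or lies in $\overline U$, then $u$ is a reparametrized Bishop disk.
\item $u=v\circ\phi$, where $\phi$ is a finite Blaschke product and $v$ is a disk whose injective points are dense.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The function $e^s\circ u$ is subharmonic where it is defined, and it is not constant on any open set. The maximum principle gives the first claim. By Hopf's lemma its outward derivative along $\partial\D$ is positive. This derivative is the value of $u^*\alpha=u^*(f\,d\theta)$ on the unit tangent vector. The area bound follows from Stokes' theorem, and $f$ is bounded by the normal forms.

(2) Suppose that $u$ meets $U$. On $u^{-1}(U)$ the function $F\circ u$ is holomorphic and real along $\partial\D$, and its real part attains a maximum. By Schwarz reflection and the open mapping theorem it is constant on the component of a maximum point. That component is then closed, so it is all of $\D$. Thus in either case $u$ lies in $\overline U$. The same argument on $\D$ shows that $F\circ u$, and hence $w\circ u$, is a real constant.

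The disk cannot lie in the chart at $\partial N$, since $\theta$ extends over that chart and $\wind(u)>0$. So it lies in the chart at a component of some order $k$, and we lift it to $\C\times\C\times T^*\widetilde S$. The last component has boundary on the zero section, so it has zero area and is constant. The $z$-component has constant modulus on $\partial\D$, so it is a multiple of a Blaschke product of some degree $d\geq1$. Now $kd=\wind(u)\leq p$ forces $k=p$ and $d=1$.

(3) This is a special case of L.~Lazzarini's decomposition \cite{La}. By (1), the open disk is mapped properly into $X\setminus M$. Normalizing its image as in the proof of \cite[Proposition 2.5.1]{MS} gives $u=v\circ\phi$, with $\phi$ a proper holomorphic map onto a Riemann surface $\Sigma$ and $v$ injective off a countable set. The surface $\Sigma$ is non-compact. Its fundamental group is finite, because a proper branched covering has image of finite index on $\pi_1$. So $\Sigma$ is simply connected. As no proper holomorphic map takes the open disk to $\C$, the surface $\Sigma$ is the open disk and $\phi$ is a finite Blaschke product. Since $\phi'\neq0$ on $\partial\D$, the map $v$ extends smoothly to $\D$.
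\end{proof}

\subsection{Gromov compactness}\label{sec:gromov}

We use the theorem of U.~Frauenfelder and K.~Zehmisch \cite[Theorem 1.1 and Section 3]{FZ}. Exactness excludes spheres, so it reads as follows. Let $u_\nu$ be disks of bounded area in a compact subset of $X$, with boundaries in $N_0$. After passing to a subsequence there are a finite tree, holomorphic maps $u^j:(\D,\partial\D)\to(X,N_0)$ indexed by its vertices, finite sets of nodes $Z_j\subset\partial\D$, and $\phi^j_\nu\in\mathrm{Aut}(\D)$ with these properties.
\begin{enumerate}
\item[(G1)] $u_\nu\circ\phi_\nu^j\to u^j$ in $C^\infty_{loc}(\D\setminus Z_j)$. A constant $u^j$ has at least three nodes.
\item[(G2)] For $i\neq j$, the maps $(\phi^i_\nu)^{-1}\circ\phi^j_\nu$ converge to a node $z_{ij}\in Z_i$, locally uniformly on $\D\setminus\{z_{ji}\}$.
\item[(G3)] Remove from $\D$ the images under $\phi^j_\nu$ of the complements of the $\rho$-neighborhoods of the $Z_j$. The $u_\nu$-images of the remaining necks have diameters tending to $0$ as $\nu\to\infty$ and then $\rho\to0$.
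\end{enumerate}
In particular $[u_\nu]=\sum_j[u^j]$ in $H_2(X,N^\circ;\Z)$ for large $\nu$.

\section{Proof of the theorems}

Both theorems will follow from the next statement.

\begin{Prop}\label{prop:escape}
Assume one of {\rm(a)--(d)}, with the class in {\rm(c)} taken in $H^*(X)$. Every admissible $J$ can be changed inside the collar to an admissible structure for which no compact subset of $X$ contains all disks of winding number $p$.
\end{Prop}

\subsection{The set-up}

Consider disks $u$ with $\wind(u)=p$ and $\mu(u)=2$. Write $u=v\circ\phi$ as in Proposition \ref{prop:disks}. Then $p=\deg\phi\cdot\wind(v)$ and $2=\deg\phi\cdot\mu(v)$. In cases (a)--(c) we have $p=1$, and in case (d) the number $\mu(v)$ is even. So $\deg\phi=1$, and the injective points of $u$ are dense.

If $u$ misses the open set $O=((-1,0)\times M)\setminus\overline U$, then it lies in $\overline U$ by connectedness. It is then a Bishop disk, hence regular. Otherwise it has an injective point in $O$. By the usual transversality argument \cite[Section 3.2]{MS}, a generic $C^\infty$-small change of $J$ on $O$ makes all these disks regular. A small change keeps $J$ admissible, and we fix one.

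Modulo $\mathrm{Aut}(\D)$ the disks now form a manifold of dimension $n+2-3=n-1$. Those meeting $U$ form the open subset $(0,R_0)\times B_p$ given by \eqref{bishop}. Therefore
\[
\M=\{u\mid\wind(u)=p,\ \mu(u)=2,\ u(\D)\cap U'=\emptyset\}\big/\mathrm{Aut}(\D)
\]
is an $(n-1)$-manifold with boundary $\partial\M=B_p$ and collar $[R_1,R_0)\times B_p$. If $N$ is spin, then $\M$ is orientable by \cite[Theorem 8.1.1]{FOOO}, whose proof uses only the totally real bundle pairs. To prove Proposition \ref{prop:escape} we derive a contradiction from the following hypothesis.
\begin{center}\it
All disks in $\M$ stay in one compact subset of $X$.
\end{center}

\subsection{The proof for order one}

Let $p=1$. Every non-constant component of a Gromov limit has positive winding number, so there is only one. Hence $\M$ is compact.

We take $P=\theta^{-1}(0)\cap N_0$ as the page. It is connected, because $N_0$ is connected and contains a loop of winding number $1$. The boundary of $u\in\M$ meets $\theta^{-1}(t)$ transversely in exactly one point $\ev_t(u)$. Put $\ev=\ev_0:(\M,\partial\M)\to(P,\partial P)$.

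The collar of $\M$ is mapped diffeomorphically onto the part of $P\cap U$ near $B_1$, and nothing else is mapped into $U$. So $\ev$ has degree one modulo $2$, and degree $\pm1$ if $N$ is spin. In particular it is onto. In case (a) it would miss the remaining part of $P\cap U$, which is not empty. This excludes (a), and from now on $N$ is ordinary.

Choose a vector field on $N_0$ on which $d\theta$ equals $1$ and which is $\partial_\varphi$ near $\partial N_0$. Its flow $\Phi_t$ defines the monodromy $\psi=\Phi_{2\pi}|_P$. The maps $\Phi_{2\pi-t}\circ\ev_t:\M\to P$, $0\leq t\leq2\pi$, do not depend on $t$ near $\partial\M$, by \eqref{bishop}. Thus
\begin{equation}\label{homotopy}
\psi\circ\ev\simeq\ev\qquad\text{relative to }\partial\M.
\end{equation}
It follows that the variation vanishes on $\ev_*H_*(\M,\partial\M)$. This is all of $H_*(P,\partial P)$, by Lefschetz duality and the formula $\ev_*(\ev^*c\cap[\M])=\pm\,c\cap[P]$.

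Next let $\gamma:[0,1]\to P$ be a path with end points on $\partial P$. After a homotopy it meets $\partial P$ only at its end points and is transverse to $\partial P$ and to $\ev$. Then $\{(u,t)\mid\ev(u)=\gamma(t)\}$ is a compact one-manifold with exactly two boundary points, one over $t=0$ and one over $t=1$. The arc joining them projects to a path $\tilde\gamma$ in $\M$ with end points on $\partial\M$ and $\ev\circ\tilde\gamma\simeq\gamma$. Now \eqref{homotopy} gives $\psi\circ\gamma\simeq\gamma$ with fixed end points. This excludes (b).

Finally let $Y\to\M$ be the disk bundle of pairs $[u,\zeta]$, $\zeta\in\D$, and put $\mathrm{Ev}[u,\zeta]=u(\zeta)$. The boundary point with $\theta=0$ is a section. It is a homotopy equivalence, and $\mathrm{Ev}$ maps it into $P$. So $\mathrm{Ev}^*c=0$ for every $c\in H^*(X)$ with $c|_P=0$. Moving the $x$-coordinate pushes the disks in $\partial\M$ onto the normal disks $\{|z|\leq R_1\}$ of $B$ in $N$, keeping their boundaries fixed. Hence $\mathrm{Ev}|_{\partial Y}$ is homotopic in $X$ to a map $e:\partial Y\to N$ which is a diffeomorphism over a neighborhood of $B$. This map has degree one, so $e^*$ is injective. From $e^*(c|_N)=0$ we get $c|_N=0$. This excludes (c).

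\subsection{The proof for prime order}

Assume (d). Now disks can bubble, and $\M$ need not be compact. We cut out a compact part of $\M$ as the zero set of a section of a vector bundle. This requires neither gluing nor transversality for the bubbles.

A \emph{marking} of $u$ is a map $\tau:\partial\D\to\T$ with $p\tau=\theta\circ u$, required to be continuous. There are $p$ markings, and each is a diffeomorphism. The marked disks modulo $\mathrm{Aut}(\D)$ form a $\Z_p$-covering $\Mt\to\M$, on which the generator acts by $\tau\mapsto\tau+2\pi/p$. By \eqref{bishop}, over $\partial\M=B_p$ this is the cover in Definition \ref{def}, up to the choice of generator. For a real function $h\in L^1(\T)$ let
\[
\F(h)=\Big(\int_\T h(t)e^{-ilt}\,dt\Big)_{l=1,\dots,p-1}\in\C^{p-1}.
\]
The generator of $\Z_p$ acts on the $l$-th coordinate of $\C^{p-1}$ by $e^{-2\pi il/p}$.

\begin{Prop}\label{prop:section}
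There is a continuous equivariant map $V:\Mt\to\C^{p-1}$ with compact zero set.
\end{Prop}

\begin{proof}
\emph{Step 1: the map.} Fix a metric on $X$ and a tubular neighborhood $\mathcal N$ of $N^\circ$ in $X$. Choose $\varepsilon_0>0$ such that $\mathcal N$ contains the $\varepsilon_0$-neighborhood of $N_0$. Let $K$ be the compact space of closed arcs $I\subset\T$ of length between $\pi/p$ and $2\pi-\pi/p$, with the Lebesgue measure on the pairs of end points.

For a marked disk $(u,\tau)$ and $I\in K$, let $G_I\subset\D$ be the hyperbolic geodesic joining the end points of $\tau^{-1}(I)$. Let $D_I$ be the part of $\D$ between $G_I$ and $\tau^{-1}(I)$. The number $d(I)=\operatorname{diam}u(G_I)$ is continuous on $\Mt\times K$. If $d(I)<\varepsilon_0$, then $u|_{D_I}$ defines a class in $H_2(X,\mathcal N;\Z)=H_2(X,N^\circ;\Z)$. Its Maslov index $\mu(I)$ is locally constant on $\{d<\varepsilon_0\}$. For $0<\varepsilon<\varepsilon_0$ put
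\begin{equation}\label{V}
V_\varepsilon(u,\tau)=\int_K\max\{\varepsilon-d(I),0\}\,\big(\mu(I)-1\big)\,\F(\chi_I)\,dI ,
\end{equation}
where $\chi_I$ is the characteristic function. This map is continuous and equivariant. It vanishes on the closed set
\[
\mathcal K_\varepsilon=\{(u,\tau)\in\Mt\mid d(I)\geq\varepsilon\text{ for all }I\in K\}.
\]
We show that $\mathcal K_\varepsilon$ is compact, and that for some $\varepsilon$ there are no other zeros.

\emph{Step 2: limits.} Let $(u_\nu,\tau_\nu)$ be a sequence in $\Mt$, and pass to a Gromov convergent subsequence. Let $u^1,\dots,u^m$ be the non-constant components, with winding numbers $k_j\geq1$ and even Maslov indices $\mu_j$. Then $\sum k_j=p$ and $\sum\mu_j=2$. In particular $m\leq p$.

For a further subsequence, $\tau_\nu\circ\phi^j_\nu$ converges on $\partial\D\setminus Z_j$ to a map $\tau^j$ with $p\tau^j=\theta\circ u^j$. It has positive derivative and is a limit of injective maps, so it is injective. Its image $T_j$ is a finite union of open arcs of total length $2\pi k_j/p$. By (G2) the $T_j$ are disjoint. Hence they cover $\T$ up to finitely many points.

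Also by (G2), for $i\neq j$ no four points in cyclic order lie alternately in $T_i$ and $T_j$. Consequently, on a trip around $\T$ the index $j$ changes at most $2m-2$ times. Indeed, if $m\geq2$, then some index occupies a single run, and deleting that run removes at most two changes.

If the tree has an edge, there are non-constant components on both sides of it. Take a short geodesic cutting off one of its nodes, and transport it by the corresponding $\phi^j_\nu$. For large $\nu$ we obtain a geodesic whose image has diameter less than $\varepsilon$. Each of its two boundary arcs has $\tau_\nu$-length greater than $\pi/p$, since it accounts for nearly all of some $T_j$. So $(u_\nu,\tau_\nu)\notin\mathcal K_\varepsilon$. A sequence in $\mathcal K_\varepsilon$ therefore has a subsequence converging in $C^\infty$ after reparametrization, and $\mathcal K_\varepsilon$ is compact.

\emph{Step 3: a convex set on which $\F$ does not vanish.} For a non-empty proper subset $A\subset\{1,\dots,m\}$ let $\mu_A$ and $k_A$ be the sums of $\mu_j$ and $k_j$ over $A$, and put
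\[
h_A=(\mu_A-1)\sum_{j\in A}\chi_{T_j}.
\]
We claim that $\F(h)\neq0$ for every convex combination $h=\sum c_Ah_A$. Let $h_j$ be the value of $h$ on $T_j$. Then
\[
\sum_jh_j\Big(\mu_j-\frac{2k_j}p\Big)=\sum_Ac_A(\mu_A-1)\Big(\mu_A-\frac{2k_A}p\Big)>0,
\]
because $\mu_A$ is even and $0<2k_A/p<2$, so that the two factors have the same sign. For a constant function the left side is zero. Hence $h$ is not constant.

By Step 2, the derivative $h'$ is a non-zero combination of at most $2p-2$ Dirac masses. If $\F(h)=0$, then the $2p-1$ Fourier coefficients of $h'$ with $|l|\leq p-1$ vanish. By the Vandermonde determinant this forces $h'=0$. The claim follows.

\emph{Step 4: no other zeros.} Suppose that $\varepsilon_\nu\to0$ and that $(u_\nu,\tau_\nu)\notin\mathcal K_{\varepsilon_\nu}$ are zeros of $V_{\varepsilon_\nu}$. Apply Step 2. Consider any subsequence and any arcs $I_\nu\in K$ with $d(I_\nu)<\varepsilon_\nu$. We show that, along a further subsequence, $(\mu(I_\nu)-1)\chi_{I_\nu}$ converges in $L^1$ to some $h_A$.

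We may assume that $I_\nu\to I\in K$ and that, for each $j\leq m$, the end points of the geodesics $(\phi^j_\nu)^{-1}(G_{I_\nu})$ converge. If their limits were distinct, $u^j$ would be constant along a geodesic. This is impossible, since a non-constant holomorphic curve has discrete fibers. So these geodesics shrink to a point $x_j\in\partial\D$.

After passing to a subsequence, either every compact subset of $\D\setminus\{x_j\}$ is eventually mapped by $\phi^j_\nu$ into $D_{I_\nu}$, or every such subset is eventually mapped into its complement. Let $A$ be the set of $j$ of the first kind. Then $I=\bigcup_{j\in A}T_j$ up to finitely many points. As $I\in K$, the set $A$ is non-empty and proper. If $m=1$, this is already a contradiction.

Let $C_j\subset\D$ be the complement of a small neighborhood of $Z_j\cup\{x_j\}$. By (G1) and (G3), for large $\nu$ the map $u_\nu$ sends the closure of $\D\setminus\bigcup_{j\leq m}\phi^j_\nu(C_j)$ into $\mathcal N$. On $C_j$ the map $u_\nu\circ\phi^j_\nu$ is uniformly close to $u^j$. So $u_\nu|_{D_{I_\nu}}$ represents $\sum_{j\in A}[u^j]$ in $H_2(X,\mathcal N;\Z)$, and $\mu(I_\nu)=\mu_A$. This proves the asserted convergence.

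It follows that the $L^1$-distance from $(\mu(I)-1)\chi_I$ to the finite set $\{h_A\}$ tends to $0$, uniformly over the arcs with $d(I)<\varepsilon_\nu$. The weight $\max\{\varepsilon_\nu-d,0\}$ has positive integral, since $(u_\nu,\tau_\nu)\notin\mathcal K_{\varepsilon_\nu}$. Dividing \eqref{V} by this integral, we get vectors whose distance to the convex hull of the $\F(h_A)$ tends to $0$. These vectors are zero, whereas by Step 3 that compact convex hull does not contain zero. This contradiction proves the proposition.
\end{proof}

Let $\kappa:\M\to K(\Z_p,1)$ classify $\Mt$. Let $b\in H^2(K(\Z_p,1);\Z/p)$ be the reduction of an integral generator. The map $V$ is a section of $\mathcal E=\ell\oplus\ell^2\oplus\dots\oplus\ell^{p-1}$, where $\ell$ is the line bundle associated with $\Mt$ and a faithful character. The Euler class of $\mathcal E$ is $(p-1)!\,c_1(\ell)^{p-1}$. Modulo $p$ this is a non-zero multiple of $\kappa^*b^{p-1}$.

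Approximate $V$ by a smooth section which still has compact zero set and which is transverse to zero on $\M$ and on $\partial\M$. Its zero set $Q$ is a compact manifold of dimension $n-2p+1$, oriented if $p$ is odd. The boundary $\partial Q\subset B_p$ is Poincar\'e dual to the Euler class of $\mathcal E|_{B_p}$. Since $\partial Q$ is null-homologous in $\M$, we obtain
\[
\big\langle\kappa^*(b^{p-1}\cup c),[B_p]\big\rangle=0\qquad\text{for all }c\in H^{n-2p}(K(\Z_p,1);\Z/p).
\]
The cohomology of $K(\Z_p,1)$ is $\Z/p$ in every non-negative degree, and multiplication by $b$ is an isomorphism in these degrees. As $n\geq2p$, every class of degree $n-2$ has the form $b^{p-1}\cup c$. So $\kappa_*[B_p]=0$, contrary to (d). This completes the proof of Proposition \ref{prop:escape}.\qed

\subsection{From disks to periodic orbits}

We now prove Theorem \ref{thm2}. Attach to $W$ a compact piece of the symplectization of $M$, and multiply $\beta$ by a constant, so that the new piece contains a collar $([-1,0]\times M,e^s\alpha)$. Disks of winding number $p$ have area at most $E=2\pi p\sup f$.

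\emph{Part (1).} If $M'=\emptyset$, the resulting manifold $X$ is compact. This contradicts Proposition \ref{prop:escape}.

\emph{Part (2).} The argument is a form of the bubbling analysis of \cite{Ho}. Let $\lambda$ be a contact form on $M'$ without contractible periodic orbits. Attach the negative half of the symplectization of $M'$. After scaling $\lambda$ by a constant, the resulting $X$ is the union of a compact set and an end $((-\infty,0]\times M',e^a\lambda)$. Choose an admissible $J$ which is cylindrical for $\lambda$ on the end, and change it as in Proposition \ref{prop:escape}. We show that the disks $u$ of winding number $p$ stay in a compact set, which is a contradiction.

Let $\sigma$ be a smooth non-decreasing function of $a$ with values in $[0,1]$. Then $u^*d(\sigma\lambda)\geq0$. For a regular value $c<0$ of $a\circ u$, Stokes' theorem gives $\int_{\{a\leq c\}}u^*d(\sigma\lambda)=\sigma(c)e^{-c}\int_{\{a\leq c\}}u^*d\beta$. Letting $c\to0$ we find
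\begin{equation}\label{energy}
\int_{\{a<0\}}u^*d(\sigma\lambda)\leq E .
\end{equation}

Fix a metric on $X$ which is a product on the end. We claim that $(1-|\zeta|^2)|du(\zeta)|\leq C$ with $C$ independent of $u$. Otherwise there are disks $u_\nu$ for which the maxima $C_\nu$ of this expression tend to infinity. After reparametrization the maxima are attained at $0$. The maps $v_\nu(\zeta)=u_\nu(\zeta/C_\nu)$ have locally bounded gradients, and $|dv_\nu(0)|=1$.

If $v_\nu(0)$ runs off into the end, then translates of a subsequence converge to a non-constant holomorphic plane in $\R\times M'$. It has finite Hofer energy by \eqref{energy}. For such a plane, the projections to $M'$ of a sequence of large circles converge to a periodic Reeb orbit \cite[Theorem 31]{Ho}; see also \cite[Section 5]{BEHWZ}. That orbit is contractible, contrary to our assumption.

Otherwise a subsequence converges to a non-constant holomorphic plane $v$ in $X$. In the metric defined by $d\beta$ and $J$ the form $\beta$ is bounded, since its norm on the end is $e^{a/2}$. Let $A(r)$ be the area of $v$ on $\{|\zeta|\leq r\}$, and let $l(r)$ be the length of the boundary. Then $A\leq\sup|\beta|\cdot l$ and $l^2\leq2\pi rA'$. So $(-1/A)'\geq c/r$ for some $c>0$. This is impossible for large $r$, because $-1/A<0$. The claim follows.

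Now let $u$ reach the level $a=-R-1$, say at $\zeta=0$. By the claim, $a\circ u\leq-R$ on a disk $\{|\zeta|\leq\rho\}$, with $\rho\in(0,1)$ depending only on $C$. Extend $\max(a,-R)$ by zero to $X$, and let $g$ be its composition with $u$. Then $g=-R$ for $|\zeta|=\rho$ and $g=0$ for $|\zeta|=1$. Therefore
\[
\frac{2\pi R^2}{\log(1/\rho)}\leq\int_\D|\nabla g|^2=\int_{\{-R<a<0\}}u^*(da\wedge\lambda)\leq RE .
\]
The last inequality is \eqref{energy} with $\sigma$ approximating $\max(1+a/R,0)$. So $R$ is bounded, as required. This proves (2), and with it Theorem \ref{thm1}.

\emph{Part (3).} We use the main result of Fish and Hofer \cite[Theorem 2]{FH}. Let $H$ be a smooth proper function on a symplectic manifold without boundary, and let $E_-<E_+$ be values of $H$. Suppose that for each tame $J$ there is a proper $J$-holomorphic curve without boundary in $\{E_-<H<E_+\}$ which meets all these levels. Suppose also that its genus and area are bounded independently of $J$. Then almost every level in $(E_-,E_+)$ carries a periodic orbit.

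We apply this to the interior of $W$, identifying $(0,1)$ with $\R$ to make $H$ proper. Let $0<E_-<E_+<1$, and let $J$ be tame. Let $X$ be the union of $W\setminus M'$ and the piece attached along $M$. The restriction of $J$ to $H^{-1}[E_-,E_+]$ extends to an admissible structure on $X$. Proposition \ref{prop:escape} changes it only in the collar, and yields a disk of area at most $E$ which reaches $\{H<E_-\}$. Some component of the preimage of $\{E_-<H<E_+\}$ meets all these levels. It is a proper $J$-holomorphic curve of genus zero. Since $E_\pm$ were arbitrary, (3) follows.\qed

\section{Examples}\label{sec:ex}

\subsection{Proof of the corollary}

By Theorem \ref{thm1} and Theorem \ref{thm2}(1), it suffices to verify (d) in case (1) and (b) in case (2).

(1) The form $\sum(x_jdy_j-y_jdx_j)$ restricts to $r^2d\varphi$ on $\C\times\R^{n-1}$. Put $\theta=p\varphi$ and $B=S^{n-2}/\Z_p$. Write the points of $T^*S^{n-2}$ as pairs of orthogonal vectors $q,\eta\in\R^{n-1}$ with $|q|=1$. The equivariant map
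\[
(y,z,q,\eta)\longmapsto\big(z,\ q+i(yq-\tfrac12\eta)\big)\in\C\times\C^{n-1}
\]
pulls the form back to $dy+r^2d\varphi+\lcan$. Followed by radial projection to the sphere, it gives the normal form of Definition \ref{def}. So $N_L$ is a rational Legendrian open book whose binding is connected and has order $p$.

Since $n$ is odd, $N_L=S^n/\Z_p$ is orientable. For odd $p$ it is spin, as $H^2(N_L;\Z/2)=0$. The classifying map of $S^{n-2}\to B$ is $(n-2)$-connected, so it is onto $H_{n-2}(K(\Z_p,1);\Z/p)=\Z/p$. Thus (d) holds.

(2) The page is a compact surface. Choose disjoint arcs which cut it into a disk. If each is homotopic to its image under $\psi$, then $\psi$ is isotopic to the identity relative to the boundary \cite{Ep}. Thus (b) holds.\qed

\subsection{Closed tight manifolds}

Let $n>2p$ be odd. An isotropic sphere of dimension at most $n-2$ can be moved off $N_L$ by a small contact isotopy, since $(n-2)+n<2n-1$. So the corollary applies to the connected sum of $L$ with any closed contact manifold. It continues to apply after any subcritical surgeries, and after any Legendrian surgeries away from $N_L$.

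The manifold $L$ is strongly filled by a resolution of $\C^n/\Z_p$. If the other summand is strongly fillable, then so are all these manifolds. They are then tight \cite{SSZ} and contain no Plastikstufe \cite{Hu}. Two cases show how this goes beyond the earlier criteria.

First, surgery on a circle generating $\pi_1(L)$ produces a simply connected manifold. In it, and after any further surgeries away from $N_L$, the book $N_L$ is not nucleation free.

Second, let $p$ be odd and $M=L\,\#\,(S^{2n-1},\xi')$, with $\xi'$ arbitrary. Then $H_n(M;\Z/2)=0$, so the homological criteria of \cite{NR} are void. The belt sphere bounds a ball, so it does not meet the criteria of \cite{GZ,GNW} either.

\subsection{A tight germ with non-trivial monodromy}

Condition (b) does not produce a bordered Legendrian open book near $N$. To see this, regard $S^3$ as a group, and let $h:\RP^2\times[0,1]\to S^3$ collapse the complement of an interior ball to $1$. On $P=\RP^2\times[0,1]\times S^3$ put
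\[
\psi(x,t,g)=(x,t,h(x,t)g).
\]
The variation of $[\RP^2\times[0,1]\times\{1\}]$ projects to the generator of $H_3(S^3;\Z/2)$, so (b) holds. By \cite[Section I.1]{N2}, the open book $N$ with monodromy $\psi$ is a Legendrian open book in an open contact $13$-manifold, and a Legendrian open book determines the germ of the contact structure along it.

The lift of $h$ to $S^2\times[0,1]$ has degree zero, because the antipodal map reverses orientation. By Hopf's theorem it is null-homotopic relative to the boundary. So the corresponding double cover of $N$ has trivial monodromy. It is realized by $\{\eta=0,\ \mathrm{Im}\,z_2=0\}$ in the Stein fillable manifold
\[
\{|\eta|^2+|z_1|^2+|z_2|^2=1\}\subset T^*(S^2\times S^3)\times\C^2 .
\]
Hence a small tubular neighborhood of $N$ has a double cover which embeds in this manifold. The neighborhood is therefore tight, and by Theorem \ref{thm2}(1) it contains no bordered Legendrian open book. Yet it forces a contractible Reeb orbit in every closed contact manifold containing it. We do not know whether such a closed manifold can itself be tight.

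\end{document}
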